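# Convergence and resummation of the slow-rotation approximation for black holes in modified gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corrections to the Kerr metric in modified gravity are usually computed as series in the spin χ, and the convergence of these series has only been examined numerically. We prove that the series for ten standard observables converge for all |χ| < 1. This holds at every order in the coupling, in a class of parity-invariant theories that includes scalar-Gauss-Bonnet, dynamical Chern-Simons, cubic and quartic gravity. We also prove that the corrections continue analytically to infinitely many sheets around χ = ±1. As a result, the same Taylor coefficients can be resummed so that the asymptotic number of terms per digit of accuracy grows only like ln[1/(1−|χ|)], instead of 1/(1−|χ|).

## I. Introduction

Tests of gravity with black hole (BH) images and gravitational waves require rotating solutions beyond general relativity. The most general way to obtain them is a double expansion in a coupling α and in the spin $\chi=J/M^2$ [1]. One must then decide how many powers of χ to keep.

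Cano, Deich and Yunes [2] studied this question in scalar-Gauss-Bonnet (sGB) and dynamical Chern-Simons (dCS) gravity, at leading order in the coupling. They considered ten observables:

- the mass quadrupole $M_2$;
- the perimeter radius, angular momentum, frequency and Lyapunov exponent of the photon ring;
- the perimeter radius of the ergosphere;
- the perimeter radius, angular momentum, binding energy and frequency of the innermost stable circular orbit (ISCO).

They assumed convergence and measured errors against the order-24 truncation, for spins up to 0.8 (sGB) and 0.9 (dCS). They found that the required order rises quickly with the spin.

Here we prove convergence and show how to avoid this rise. At fixed $M$ and $J$, write an observable of length dimension $d$ as
$$A=M^d\sum_{n\ge0}(\alpha/M^2)^nA_n ,\qquad \chi=\tanh\gamma . \tag{1}$$
Geodesics are taken with positive angular momentum, so χ > 0 is prograde and χ < 0 is retrograde. Define three domains $\mathcal D\subset\mathcal G\subset\mathcal G_0$ in the γ plane:
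$$\begin{aligned}
\mathcal D&=\{|\mathrm{Im}\,\gamma|<\pi/2\},\\
\mathcal G&=\mathbb C\setminus\{0\le\mathrm{Re}\,\gamma\le2,\ |\mathrm{Im}\,\gamma|\ge\pi/2\},\\
\mathcal G_0&=\mathbb C\setminus\{\mathrm{Re}\,\gamma=0,\ |\mathrm{Im}\,\gamma|\ge\pi/2\}.
\end{aligned}$$
The strip $\mathcal D$ is the χ plane cut along the real values $|\chi|\ge1$. The larger domains wind infinitely often around $\chi=\pm1$.

**Theorem.** *Take any theory of the form (2) below, any order $n$, and any of the ten observables, with perimeter radii replaced by their squares. Then $A_n$ is holomorphic in γ on $\mathcal G$. For the quadrupole and the ergosphere it is holomorphic on $\mathcal G_0$.*

It follows that the spin series converges for every subextremal BH, and that it can be resummed to converge much faster. For the quadrupole at χ = 0.998, the guaranteed asymptotic cost falls from 1150 terms per decimal digit to 5.2.

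Earlier evidence for convergence came from a root test on finitely many coefficients [1]. More recent work avoids the spin expansion at leading order in the coupling. There are spectral metrics for sGB and dCS gravity [3,4], closed-form scalar fields for these theories [5], and analytic metrics for several purely metric theories [6]. Where available, these solutions are preferable to any series. They treat particular theories at leading order, whereas our theorem covers the whole class at all orders. To our knowledge it is the first proof of convergence of this generality.

Padé resummation in the spin has been applied to quasinormal modes [7]. Accelerating a series by a conformal map is also an established idea [8]. Our contribution is the domain of analyticity that this idea requires.

Section II constructs the corrected metric for complex spin, and Sec. III treats the observables. Section IV completes the proof and derives the error bounds, and Sec. V concludes. Two analytic results are proved in the appendices. We set $G=c=1$.

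## II. Rotating Black Holes in Higher-Derivative Gravity

### A. The action

We consider
$$S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[R-\frac12\sum_I(\nabla\vartheta_I)^2+\sum_{k\ge1}\alpha^k\mathcal L_k\Big]. \tag{2}$$
The $\vartheta_I$ are finitely many scalars or pseudoscalars. Each $\mathcal L_k$ is a parity-invariant polynomial in the curvature, the $\vartheta_I$ and their covariant derivatives. It contains $2k+2$ derivatives and is at least cubic in the curvature and the scalars together.

For sGB and dCS gravity, $\mathcal L_1$ is ϑ times the Gauss-Bonnet or Pontryagin density. The corrections studied in [2] are then the $A_2$. We treat α as a formal parameter and write
$$g=g_0+\sum_{n\ge1}\alpha^nh_n,\qquad \vartheta_I=\sum_{n\ge1}\alpha^n\vartheta_{I,n}.$$

### B. The corrected Kerr metric and its domain of analyticity

Choose units in which $b\equiv\sqrt{M^2-a^2}=1$. Then $M=\cosh\gamma$ and $a=\sinh\gamma$. Put
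$$y=\cosh\sigma,\qquad r=M+y,\qquad \Delta=\sinh^2\sigma,\qquad \Sigma=r^2+a^2\cos^2\theta .$$
The Kerr metric is
$$g_0=-\frac\Delta\Sigma(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big]^2+\Sigma\,(d\sigma^2+d\theta^2). \tag{3}$$
Its surface gravity and horizon angular velocity are $\kappa=1/[2M(1+M)]$ and $\Omega_H=\kappa a$.

As in [4], we first hold κ and $\Omega_H$ fixed. Until Sec. IV, γ and χ therefore label the background.

We let γ be complex and, as in complex scaling, place σ on a contour
$$\sigma=p+i\beta(p),\qquad p\ge0 .$$
Here β is smooth and real, vanishes near $p=0$, and is constant for large $p$. The contour must avoid the zeros of Σ.

For $\mathrm{Re}\,\gamma\neq0$, let $\hat\gamma=\pm\gamma$ be the choice with positive real part, and let $\hat a=\sinh\hat\gamma$. Define $\mathcal U_\gamma$ as the union of two sets:

- the vertical strip $0<\mathrm{Re}\,\sigma<\mathrm{Re}\,\hat\gamma$;
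- the component containing $\sigma=\hat\gamma$ of $\{\mathrm{Re}\,\sigma\ge\mathrm{Re}\,\hat\gamma,\ \mathrm{Re}(r/\hat a)>0\}$.

**Lemma 1.** *Σ does not vanish if (a) $\gamma\in\mathcal D$ and $|\mathrm{Im}\,\sigma|\le\min(\theta,\pi-\theta)$, or if (b) $\sigma\in\mathcal U_\gamma$.*

*Proof.* (a) Let $c=|\cos\theta|$. The hypothesis gives $\cos(\mathrm{Im}\,\sigma)\ge c$, and hence
$$\mathrm{Re}\,y\ge c\sqrt{1+(\mathrm{Im}\,y)^2}. \tag{4}$$
Suppose Σ = 0. After changing the sign of $\gamma=\gamma_1+i\gamma_2$ if necessary, we have $y=-\cosh\gamma+ic\sinh\gamma$. Thus
$$\mathrm{Re}\,y=-\cosh\gamma_1(\cos\gamma_2+c\sin\gamma_2),\qquad \mathrm{Im}\,y=\sinh\gamma_1(c\cos\gamma_2-\sin\gamma_2).$$
Since $\cos\gamma_2>0$ and $\mathrm{Re}\,y\ge0$, we need $\sin\gamma_2<0$. Then $\mathrm{Re}\,y<c|\sin\gamma_2|\cosh\gamma_1$ and $|\mathrm{Im}\,y|\ge|\sin\gamma_2\sinh\gamma_1|$. These inequalities contradict (4).

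(b) The zeros of Σ lie on the line $\mathrm{Re}(r/\hat a)=0$ of the $y$ plane. This line is tangent, at $y=-\cosh\gamma$, to the ellipse $\mathrm{Re}\,\sigma=\mathrm{Re}\,\hat\gamma$. At the centre of the ellipse, $\mathrm{Re}(r/\hat a)=\mathrm{Re}\coth\hat\gamma>0$. So $\mathrm{Re}(r/\hat a)>0$ throughout its interior, and hence on all of $\mathcal U_\gamma$. ∎

A half-plane meets an ellipse in an arc, so the vertical sections of $\mathcal U_\gamma$ are intervals. As $p\to\infty$ they tend to an interval of length π. Contours therefore exist in $\mathcal U_\gamma$, and any two of them are joined by vertical segments inside it.

We call $(\gamma,\beta)$ *admissible* if $\gamma\in\mathcal D$ and β = 0, or if the contour lies in $\mathcal U_\gamma$. In both cases $\cosh\gamma\ne0,-1$. For real γ ≠ 0 the contour β = 0 is of both kinds. Every admissible pair can thus be deformed to $(0,0)$.

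To impose regularity, set $\tau=i\kappa t$ and $\psi=\phi-\Omega_Ht$. Regard $(p,\tau)$ and $(\theta,\psi)$ as polar coordinates on $\mathcal M=\mathbb R^2\times S^2$. Inverting (3) gives
$$\Sigma\,g_0^{-1}=\frac{\partial_p^2}{(1+i\beta')^2}+\frac{\partial_\tau^2}{\sinh^2p}+\partial_\theta^2+\frac{\partial_\psi^2}{\sin^2\theta}+B^{AB}\partial_A\partial_B , \tag{5}$$
where $A,B\in\{\tau,\psi\}$ and the $B^{AB}$ are smooth on $\mathcal M$. The volume density is proportional to $\Sigma\sinh\sigma\sin\theta$. Hence $g_0$ is a smooth, nondegenerate, complex metric on $\mathcal M$. Smoothness on $\mathcal M$ is the usual condition for a regular axis and a regular horizon with the given κ and $\Omega_H$.

A field is *invariant* if it is unchanged by rotations in τ and ψ, by $(\tau,\psi)\to(-\tau,-\psi)$, and by $\theta\to\pi-\theta$. Pseudoscalars instead change sign under the last map.

Let $\mathcal R=e^p$, and build Cartesian coordinates $X^i$ from $(\mathcal R,\theta,\phi)$. Let $\mathcal S^m$ be the space of smooth invariant fields whose components along $dt$ and $dX^i$ are $O(\mathcal R^m)$, with each derivative gaining a factor $\mathcal R^{-1}$.

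**Proposition 2.** *Let $(\gamma,\beta)$ be admissible. The operator □ on scalars and pseudoscalars, and the Lichnerowicz operator $\Delta_L$ on symmetric tensors, are isomorphisms $\mathcal S^{-1/2}\to\mathcal S^{-5/2}$. Their inverses are holomorphic in γ. On vectors, □ is injective on $\mathcal S^{1/2}$.*

The proof is in Appendix B. We use it to solve the field equations order by order. At order $n$ they read
$$\Box\vartheta_{I,n}=F_{I,n},\qquad \delta\mathrm{Ric}[h_n]=T_n ,$$
with sources built from lower orders. These sources lie in $\mathcal S^{-5/2}$, because each term has at least two derivatives and two decaying factors. Diffeomorphism invariance and the lower-order equations imply that the trace reverse of $T_n$ is conserved.

Define $\vartheta_{I,n}=\Box^{-1}F_{I,n}$ and $h_n=2\Delta_L^{-1}T_n$. Let $C$ be the divergence of the trace reverse of $h_n$. Then
$$\delta\mathrm{Ric}[h_n]-T_n=\nabla_{(\mu}C_{\nu)} .$$
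The Bianchi identity gives $\Box C=0$, so $C=0$ and the field equations hold. For real γ, uniqueness shows that the solution is real in the coordinates $(t,\sigma,\theta,\phi)$.

At infinity both operators equal a multiple of the flat Laplacian, up to terms of relative order $1/\mathcal R$. Inverting the flat Laplacian repeatedly gives an asymptotic expansion of each field in terms $e^{-j\sigma}\sigma^k$, starting with a multiple of $e^{-\sigma}$. Its coefficients are continuous linear functionals of the field and its source, so they are holomorphic in γ.

**Proposition 3.** *At every order:*

1. *on the equator, the fields are holomorphic in $(\sigma,\gamma)$ for $|\mathrm{Im}\,\sigma|<\pi/2$ and $\gamma\in\mathcal D$;*
2. *the fields are holomorphic in $(\sigma,\gamma)$ for $\mathrm{Re}\,\gamma\ne0$ and $\sigma\in\mathcal U_\gamma$;*
3. *the coefficients of their asymptotic expansions are holomorphic on $\mathcal G_0$.*

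*For real γ, the fields in (1) and (2) are the physical ones.*

This is proved in Appendix A.

## III. Definition of Observables

### A. Multipole moments

Let $W=(g_{t\phi}^2-g_{tt}g_{\phi\phi})^{1/2}$. For real spin, the equatorial fields behave as
$$\tfrac12\ln(-g_{tt})=-\frac{M_c}{W}+\frac{c_3}{W^3}+\dots,\qquad g_{t\phi}=-\frac{2J_c}{W}+\dots,\qquad \vartheta_I=\frac{Q_I}{W}+\dots$$
Here $M_c$ and $J_c$ are the corrected mass and angular momentum.

The $\mathcal L_k$ enter the field equations at order $r^{-6}$, which is too fast to affect these terms. The moments are therefore those of Einstein gravity with massless scalars [9]. The quadrupole coefficient of the Ernst potential is $2c_3-M_c^3/3$, and
$$M_2=2c_3-\frac{M_c^3}{3}-\frac{M_c}{12}\sum_IQ_I^2 . \tag{6}$$
For Kerr, $c_3=Mb^2/2-M^3/3$, and (6) gives $-Ma^2$.

At each order in α, these quantities are polynomials in finitely many asymptotic coefficients. By Proposition 3, the corrections to $M_c$, $J_c$, $Q_I$ and $M_2$ are holomorphic on $\mathcal G_0$.

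### B. Geodesic properties

Each remaining observable is found by solving a finite system of equations built from the equatorial metric and its radial derivatives. By the implicit function theorem for formal series, its corrections are holomorphic in γ under three conditions:

- the Kerr solution of the system is holomorphic;
- its Jacobian does not vanish;
- the Kerr orbit stays in the domains of Proposition 3.

In this subsection we measure $r$ in units of $M$, so that $y=(r-1)\cosh\gamma$. The domain $\mathcal G$ is the union of $\mathcal D$ and the half-planes $\mathrm{Re}\,\gamma>2$ and $\mathrm{Re}\,\gamma<0$. The last condition above follows from these properties of the orbit:

- **(L1)** On $\mathcal D$: $\mathrm{Re}\,y>0$.
- **(L2)** On $\mathrm{Re}\,\gamma>2$: $y\notin[-1,1]$ and $|r-1|<0.9$.
- **(L3)** On $\mathrm{Re}\,\gamma<0$: $y\notin[-1,1]$, $\mathrm{Re}(\chi/r)<0$, and $r$ is a holomorphic function of $e^\gamma$ in the unit disc that omits the value 1.

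Indeed, (L1) says that $|\mathrm{Im}\,\sigma|<\pi/2$.

Under (L2), $|y|<0.9\cosh(\mathrm{Re}\,\gamma)<\sinh(\mathrm{Re}\,\gamma)$. Thus $y$ is inside the ellipse of Lemma 1, and $0<\mathrm{Re}\,\sigma<\mathrm{Re}\,\gamma$.

Under (L3), $1/y$ is holomorphic in $e^\gamma$, vanishes at $e^\gamma=0$, and omits the real values of modulus at least 1. Hence $e^{-\sigma}$ maps the unit disc into itself and fixes the origin. The Schwarz lemma gives $\mathrm{Re}\,\sigma\ge\mathrm{Re}\,\hat\gamma$. Also $\mathrm{Re}(r/\hat a)>0$. The orbit lies in $\mathcal U_\gamma$ for real γ, so by continuity it stays there.

For later use, note that $|1-\chi^2|\le1/\sinh^22<0.077$ when $\mathrm{Re}\,\gamma>2$. The Kerr orbits below are those of [10], in a convenient parametrization.

#### 1. Photon rings

The ring is defined by $\mathcal N=\partial_r\mathcal N=0$, where $\mathcal N=g_{tt}+2\omega g_{t\phi}+\omega^2g_{\phi\phi}$. Its angular momentum per unit energy is $1/\omega$, and its squared perimeter radius is $g_{\phi\phi}$.

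In Kerr, $\mathcal N=-1+\omega^2(r^2+\chi^2)+2(1-\chi\omega)^2/r$. Set $\eta=\frac23\arctan e^\gamma$ and $s=2\cos\eta$. The solution is
$$r=s^2,\qquad \chi=\tfrac12s(3-s^2),\qquad y=\frac1{\sin\eta},\qquad \frac1\omega=\tfrac12s(s^2+3).$$
The real part of η lies in $(0,\pi/3)$ on $\mathcal D$, in $(\pi/6,\pi/2)$ for $\mathrm{Re}\,\gamma>0$, and in $(-\pi/6,\pi/6)$ for $\mathrm{Re}\,\gamma<0$. Moreover η ≠ 0.

It follows that $\mathrm{Re}\,s>0$, that ω is finite and nonzero, and that $y\notin[-1,1]$. The Jacobian is $\partial_\omega\mathcal N\,\partial_r^2\mathcal N=12\omega^2\sqrt\Delta$, which does not vanish.

Property (L1) holds because $\mathrm{Re}\sin\eta>0$ on $\mathcal D$.

For (L2), use $1-\chi^2=(r-1)^2(4-r)/4$. On $|r-1|=0.9$ this has modulus above 0.4, so that circle is never reached. Since $r\to1$ as $\gamma\to+\infty$, we have $|r-1|<0.9$.

For (L3), the bound $|\mathrm{Re}\,\eta|<\pi/6$ gives $|s|^2>3$. Then $\chi/r=(3/s-s)/2$ has negative real part.

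#### 2. Lyapunov exponents

Let $\mathcal V=g^{AB}p_Ap_B$, with $(p_t,p_\phi)=(-E,L)$, and let $\dot t=g^{tB}p_B$. We use the exponent per unit Killing time [11],
$$\lambda^2=-\frac{g^{rr}\,\partial_r^2\mathcal V}{2\dot t^2}.$$
Unlike the expression used in [2], this does not depend on the radial coordinate. In Kerr, $\dot t=L/\sqrt\Delta$ and $\lambda=\sqrt3\,\omega\sqrt\Delta/r$. Neither vanishes, so the corrections to λ are holomorphic wherever those of the ring are.

#### 3. Innermost stable circular orbit

The ISCO is a triple root in $r$ of $1+\mathcal V$, or equivalently of $P=-r\Delta(1+\mathcal V)$. In Kerr,
$$P=(E^2-1)r^3+2r^2+[\chi^2(E^2-1)-L^2]\,r+2(L-\chi E)^2 .$$
The triple root is $r=s^2$, where
$$s^4-6s^2+8\chi s-3\chi^2=0,\qquad s|_{\chi=0}=\sqrt6 . \tag{7}$$
This quartic has multiple roots only at $(s,\chi)=(0,0)$ and $\pm(1,1)$. Our root equals 3 at χ = −1. It is therefore holomorphic and nonzero on $\mathcal G$, and it is single-valued in χ for $\mathrm{Re}\,\chi<0$.

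With $v=4-3\chi/s$ one finds
$$r=\frac{v^2+2}{3},\qquad 1-\chi^2=\frac{(v-1)^3(5-v)}{27},\qquad E=\frac{v}{\sqrt3\,s},\qquad L=\frac{2+4v}{3\sqrt3},$$
$$\partial_r^3P=-\frac4r,\qquad \frac{\partial(P,\partial_rP)}{\partial(E,L)}=\frac{32}{9}s^5(v-1)^2,\qquad \partial_EP=\frac{8s^3}{9\sqrt3}(v-1)(v^2-v+6). \tag{8}$$
The Jacobian is the product of the first two quantities in (8). It is nonzero because $\chi^2\ne1$. The frequency is $-\partial_LP/\partial_EP$, so we also need $v^2-v+6\ne0$. Both this and (L1)–(L3) follow from the range of $v$.

*On $\mathcal D$.* Here $1-\chi^2\notin(-\infty,0]$, so $v$ is real only if $1<v<5$. With principal arguments, $3\arg(v-1)+\arg(5-v)$ is then continuous and lies in $(-\pi,\pi)$. This is impossible if $\mathrm{Re}\,v\le1$. Hence $\mathrm{Re}\,v>1$.

*On $\mathrm{Re}\,\gamma<0$.* The only new values of χ are real and at most −1. There $v\ge5$, so again $\mathrm{Re}\,v>1$.

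*On $\mathrm{Re}\,\gamma>2$.* On $|v-1|=0.9$ we would have $|1-\chi^2|>0.083$. Since $v\to1$ as $\gamma\to+\infty$, we have $|v-1|<0.9$. This gives $|r-1|<0.87$.

In all three cases $\mathrm{Re}\,v>0$, and $v$ avoids the roots $(1\pm i\sqrt{23})/2$ of $v^2-v+6$.

Next, with $m=(v-1)/(v+1)$,
$$y^{-2}=\tfrac13m(2-3m).$$
This is real in only two cases. If $m$ is real, it is at most 1/9. If $\mathrm{Re}\,m=1/3$, it equals $|m|^2\in(0,1)$. Thus $y\notin[-1,1]$, which completes (L2).

On $\mathcal D$, real $m$ means $1<v<5$, so $y^{-2}$ is never negative. Hence $\mathrm{Re}\,y$ keeps its positive sign, which is (L1).

For (L3), $\mathrm{Re}\,v>1$ implies $r\notin(-\infty,0]$, so $\mathrm{Re}\,s>0$. Suppose $\chi/r=i\mu$ with μ real. Then (7) becomes $(1+3\mu^2)s^2+8i\mu s-6=0$, whose roots have $\mathrm{Im}\,s=-4\mu/(1+3\mu^2)$. This gives
$$\mathrm{Re}\,\chi=-2\mu\,\mathrm{Re}\,s\,\mathrm{Im}\,s\ge0,$$
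which is false for $\mathrm{Re}\,\gamma<0$. So $\mathrm{Re}(\chi/r)$ stays negative.

#### 4. Ergosphere

On the equator we solve $g_{tt}=0$. In Kerr the solution is $r=2$, where $\partial_rg_{tt}=-1/2$. This point is $y=\cosh\gamma$. It has $\mathrm{Re}\,y>0$ on $\mathcal D$, and it is the point $\sigma=\hat\gamma$ of $\mathcal U_\gamma$. The corrections are therefore holomorphic on all of $\mathcal G_0$.

## IV. Accuracy Required for Each Observable

### A. Proof of the theorem

Section III gives holomorphic corrections on $\mathcal D$ and on two half-planes. They agree near the real axis and the overlaps are connected. They therefore define holomorphic functions on $\mathcal G$, or on $\mathcal G_0$ for the quadrupole and the ergosphere.

It remains to pass from fixed $(\kappa,\Omega_H)$ to fixed mass and spin. Restore the scale $b$. The map $(b,\gamma)\mapsto(M_c,J_c/M_c^2)$ is a formal series in α with coefficients holomorphic on $\mathcal G_0$. Its leading term $(b\cosh\gamma,\tanh\gamma)$ has Jacobian $1/\cosh\gamma\ne0$. The formal inverse thus has holomorphic coefficients too. Substituting it gives (1) and proves the theorem. ∎

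The Taylor coefficients of $A_n$ are those that a slow-rotation calculation produces in any regular gauge. To see this, compare two regular, asymptotically flat double series with the same $M$ and $J$. At the first order where they differ, the difference is a regular stationary perturbation of Schwarzschild with no mass or angular momentum. Such a perturbation is pure gauge [12].

The plain spin series also converges for the unsquared perimeter radii. The Kerr values of $g_{\phi\phi}$ at the ergosphere, the photon ring and the ISCO are
$$4+2\chi^2,\qquad \tfrac14(r+3)(r^2-3r+6),\qquad \tfrac4{27}(v^2+v+7)(v^2-3v+5).$$
Their zeros have $|\chi|^2=2$, $27$, $3\sqrt6/2$, $3\sqrt3$ and $\sqrt3$, all outside the unit disc.

### B. Error estimation scheme

Let $w$ be one of the following variables, each of which vanishes at χ = 0:

- χ itself;
- $u=\tanh(\gamma/2)=\chi/(1+\sqrt{1-\chi^2})$, which maps $\mathcal D$ onto the unit disc;
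- $U$, the Riemann map of $\mathcal G$ onto the unit disc;
- for the quadrupole and the ergosphere, the Riemann map $U_0$ of $\mathcal G_0$, given by $\gamma=\pi U_0/(1-U_0^2)$.

The map $U$ is of Schwarz–Christoffel type. For $|\mathrm{Im}\,\zeta|<\pi/2$,
$$\gamma(\zeta)=1+k_1\int_0^\zeta\sqrt{\cosh^2\zeta'+\sinh^2k_2}\;d\zeta',\qquad U=\tanh\frac{\zeta-\zeta_0}2 .$$
The real constants are fixed by $\gamma(k_2+i\pi/2)=2+i\pi/2$ and $\gamma(\zeta_0)=0$.

Suppose $A_n$ is known through order $\chi^N$. Substitute $\chi=\chi(w)$, re-expand, and keep terms through $w^N$. Call the result $A_n^{[N]}$. It is exactly the $N$th partial sum of the series of $A_n$ in $w$, so no new coefficients are needed.

By the theorem, $A_n$ is holomorphic for $|w|<1$. Cauchy's inequality then gives, for any $\nu\in(|w|,1)$,
$$\big|A_n-A_n^{[N]}\big|\le\frac{(|w|/\nu)^{N+1}}{1-|w|/\nu}\,\max_{|w'|=\nu}|A_n| . \tag{9}$$
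Let $N(\epsilon)$ be the order beyond which the error stays below ε. At each fixed subextremal spin,
$$\limsup_{\epsilon\to0}\frac{N(\epsilon)}{\ln(1/\epsilon)}\le\mathcal C_w\equiv\frac1{\ln(1/|w|)} . \tag{10}$$

### C. Accuracy of truncated and resummed series

As $|\chi|\to1$,
$$\mathcal C_\chi\simeq\frac1{1-|\chi|},\qquad \mathcal C_u\simeq\frac1{\sqrt{2(1-|\chi|)}},\qquad \mathcal C_{U_0}=\frac1{\operatorname{arcsinh}(\pi/2|\gamma|)}\simeq\frac1\pi\ln\frac2{1-|\chi|} .$$
The Schwarz lemma gives $\mathcal C_{U_0}\le\mathcal C_U\le\mathcal C_u\le\mathcal C_\chi$.

The cost for $U$ is also logarithmic. Write $|U|=\tanh(D/2)$, where $D$ is the hyperbolic distance in $\mathcal G$ from 0 to γ. For real $\gamma\ge3$, go from 0 to 3 inside $\mathcal D$, and then to γ inside $\mathrm{Re}\,\gamma>2$. This gives $D\le3+\ln(\gamma-2)$, and negative γ is treated in the same way. Since $\ln(1/|U|)\ge2e^{-D}$,
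$$\mathcal C_U\le\frac{e^3}2\big(|\gamma|-2\big)=O\Big(\ln\frac1{1-|\chi|}\Big),\qquad|\gamma|\ge3 . \tag{11}$$

**Table I.** Asymptotic number of terms per decimal digit, $\mathcal C_w\ln10$, from the formulas above. The value for $U$ lies between the last two rows and obeys (11).

| Variable | χ = 0.7 | 0.9 | 0.99 | 0.998 | 0.9999 |
|---|---|---|---|---|---|
| χ | 6.5 | 22 | 229 | 1150 | 23000 |
| $u$ | 2.6 | 4.9 | 16 | 36 | 163 |
| $U_0$ | 1.7 | 2.5 | 4.1 | 5.2 | 7.4 |

The rate for the plain series cannot be improved within the class (2). Take $\mathcal L_2=RK$, where $K$ is the Kretschmann scalar. The leading solution is $(1-\alpha^2K)g_0$, and the squared photon ring radius has
$$A_2=-12\,\frac{r^3-3r+18}{r^6}.$$
Its $r$ derivative is nonzero at $r=1$, so it has a square-root branch point at χ = 1. The same singularity occurs in sGB gravity, whose scalar charge is proportional to $1-u^2$ [5].

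No method that uses only $N$ coefficients and holomorphy on $\mathcal G$ can guarantee a better rate than $U$. The reason is that the bounded functions $\pm U^{N+1}$ have the same Taylor coefficients through order $N$.

## V. Conclusions

We have proved that the slow-rotation series of the ten observables of [2] converge for every subextremal spin. The proof covers all orders in the coupling and all theories of the form (2). The rise in cost at high spin comes largely from the choice of χ as the expansion variable. After a change of variable, the cost per digit grows only logarithmically towards extremality.

The result has limits. We have not bounded the maximum in (9) explicitly. The rates are therefore asymptotic in $N$ at fixed spin, and a resummed series need not beat the plain one at low order. The expansion in α is formal, and it can lose validity very close to extremality [4]. Parity-violating theories and quasinormal modes are not covered. For the latter, some coefficients of the perturbation equations appear to have a radius of convergence below one [7].

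## Appendix A: Continuation in the radial coordinate

We use the classical method of Lewy and Garabedian, which continues solutions of elliptic equations by solving hyperbolic ones [13].

For $p>0$, an invariant field is a σ-dependent section $Z$ of a bundle over $S^2$. By (5), each equation to be solved has the form
$$(\partial_\sigma^2+\Delta_{S^2})Z+(\text{lower-order terms})=F . \tag{A1}$$
The coefficients are holomorphic in σ and γ wherever $\Sigma\sinh\sigma\ne0$. By induction on $n$, so is $F$ on the domains considered.

**Extension.** Put $\sigma=p+iq$ and replace $\partial_\sigma$ by $-i\partial_q$. For each fixed $p$, (A1) becomes a linear wave equation on $S^2$, with time $q$ and unit speed. Take as data at $q=\beta(p)$ the values of $Z$ and
$$-i\partial_qZ=(1+i\beta')^{-1}\,dZ/dp .$$
The solution exists at every point whose backward cone contains no zero of Σ.

Let $Y=(\partial_p+i\partial_q)Z$. It solves the homogeneous wave equation. It vanishes on the contour by the choice of data. Comparing the wave equation with (A1) on the contour shows that $\partial_qY$ vanishes there too. Hence $Y=0$, and $Z$ is holomorphic in σ. The same argument applied to $\partial_{\bar\gamma}Z$ gives holomorphy in γ.

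**Parts (2) and (3) of Proposition 3.** By Lemma 1(b), the extension covers $\mathcal U_\gamma$.

Between two admissible contours, $q$ ranges over a bounded interval. In the asymptotic frame, the coefficients of the wave equation are bounded there uniformly for large $p$, together with their derivatives. Energy estimates on $S^2$ therefore preserve the class $\mathcal S^{-1/2}$. Applied to the remainders of the asymptotic expansion, they also preserve its coefficients.

By the uniqueness in Proposition 2, solutions on different contours are continuations of one another. Each fixed contour works for an open set of γ, which proves (2). The asymptotic coefficients are thus holomorphic on both half-planes and on $\mathcal D$. They agree near the real axis, which proves (3).

**Part (1).** Take β = 0. The region $|q|<\min(\theta,\pi-\theta)$ contains the backward cones of its points, and Σ ≠ 0 there by Lemma 1(a). This proves (1) for $p\ne0$.

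For $p=0$, note that the equations are elliptic on $\mathcal M$ with analytic coefficients (see Appendix B). Adding $\partial_\gamma\partial_{\bar\gamma}$ makes them elliptic in γ as well. By analytic regularity [14] and induction on $n$, the fields are jointly analytic at the horizon. They are therefore holomorphic for $|\sigma|<2\delta$, with δ > 0 locally uniform in γ. Restarting the wave equation at $q=\pm\delta$ covers $|p|<\delta$. The components used in Sec. III are even in σ, so they are holomorphic functions of $y$ on $\mathrm{Re}\,y>0$. ∎

## Appendix B: Invertibility at complex spin

For real spin, related rigidity results are due to Wald [15] and, in Riemannian signature, to Andersson and Araneda [16]. We need complex spin and complex contours, so we give a direct proof of Proposition 2.

**1. Index.** On invariant fields, the term $B^{AB}\partial_A\partial_B$ in (5) contributes only lower-order terms, because the Lie derivatives along $\partial_\tau$ and $\partial_\psi$ vanish. The rest of (5) is elliptic, since $(1+i\beta')^2\notin(-\infty,0]$.

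At infinity, the operators approach a nonzero multiple of the flat Laplacian of $\mathbb R^3$. On weighted Hölder spaces of noninteger weight, they therefore have closed range and finite-dimensional kernel [17].

The spaces depend on γ only through the relations $dt=d\tau/(i\kappa)$ and $d\phi=d\psi+\Omega_H\,dt$. Switching on this linear change with a cutoff in $p$ identifies the spaces for different γ. The operators then form a family that is holomorphic in γ and continuous in β, so the index is constant.

At $(\gamma,\beta)=(0,0)$ the background is Euclidean Schwarzschild. The operators are formally self-adjoint and the weight −1/2 is self-dual, so the index is zero. It remains to prove injectivity. Holomorphy of the inverses is then automatic.

**2. Scalars.** With $x=\cos\theta$,
$$\Sigma\,\Box=\partial_y(y^2-1)\partial_y+\partial_x(1-x^2)\partial_x .$$
The modes regular at the horizon are $P_\ell(y)P_\ell(x)$, and they grow like $\mathcal R^\ell$ on any contour. A decaying solution therefore vanishes. An even solution in $\mathcal S^{3/2}$ is constant.

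**3. Vectors.** Let $\xi\in\mathcal S^{1/2}$ satisfy $\Box\xi=0$. Its divergence is a decaying harmonic scalar, so it vanishes. Then $d\xi$ solves Maxwell's equations.

By invariance, ξ has only σ and θ components. Maxwell's equations say that $\sinh\sigma\sin\theta\,(d\xi)_{\sigma\theta}/\Sigma$ is constant, and it vanishes on the axis. Thus $\xi=d\Phi$, where $\Phi\in\mathcal S^{3/2}$ is even and harmonic. By step 2, ξ = 0.

**4. The Weyl scalar.** Let $h\in\mathcal S^{-1/2}$ satisfy $\Delta_Lh=0$. The divergence of its trace reverse is annihilated by □, so it vanishes by step 3. Thus $h$ is a linearized vacuum solution in harmonic gauge.

The Teukolsky equation [18] follows from an identity between differential operators whose coefficients are rational in $M$, $a$ and $r$. It therefore holds for complex values. In the Kinnersley tetrad, $\Phi=\Delta\,\delta\Psi_0$ obeys
$$\Big[\partial_y(y^2-1)\partial_y-\frac4{y^2-1}+\partial_x(1-x^2)\partial_x-\frac4{1-x^2}\Big]\Phi=0 .$$
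The vectors $\sqrt\Delta\,l$ and $m$ are locally bounded on $\mathcal M$, so Φ is bounded at the horizon. At infinity, $\Phi=O(\mathcal R^{-1/2})$. The modes bounded at the horizon are $P_\ell^2(y)P_\ell^2(x)$ with $\ell\ge2$, and all of them grow. Hence $\delta\Psi_0=0$.

**5. Weyl gauge.** By invariance, $h$ is block diagonal. The vacuum equations make $W$ harmonic on the $(\sigma,\theta)$ plane, so it has a harmonic conjugate. To first order in $h$, write the pair as $(\rho+\delta\rho,\ z+\delta z)$, where
$$\rho=\sinh\sigma\sin\theta,\qquad z=\cosh\sigma\cos\theta ,$$
and δz is odd under $\theta\to\pi-\theta$.

Under reflection through the axis or the horizon, δρ extends to a smooth odd function and δz to a smooth even one. The vector $\xi=\delta\rho\,\partial_\rho+\delta z\,\partial_z$ is therefore smooth on $\mathcal M$ except at the two poles of the horizon. Near these it is $O(1/\text{distance})$, and at infinity it is $O(\mathcal R^{1/2})$.

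The perturbation $h-\mathcal L_\xi g_0$ preserves the Weyl–Papapetrou form
$$-f(dt-\mathcal A\,d\phi)^2+f^{-1}\big[e^{2\Gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\big].$$
So does $\dot g-\mathcal L_{\xi_0}g_0$. Here $\dot g$ is any variation of the Kerr parameters $(b,\gamma)$ at fixed $(t,\sigma,\theta,\phi)$, and $\xi_0=\delta b\,(\rho\partial_\rho+z\partial_z)$. Let $k$ be the difference of these two perturbations. It also has $\delta\Psi_0=0$.

**6. Behaviour at infinity.** For large $\mathcal R$ we have $f\ne0$. Let $\mathcal T$ be the twist potential. The Ernst potentials $\mathcal E_\pm=f\pm i\mathcal T$ satisfy $f\nabla^2\mathcal E_\pm=(\nabla\mathcal E_\pm)^2$. Their variations $V=(\delta\mathcal E_+,\delta\mathcal E_-)$ under $k$ decay, and they obey
$$(\partial_p^2+\partial_p+\Delta_{S^2})V=O(\mathcal R^{-1})\cdot(V,\ \partial_pV,\ \nabla_{S^2}V). \tag{B1}$$
The operator on the left is $\mathcal R^2$ times the flat Laplacian. By iteration, either $V$ decays faster than every power, or
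$$V=c\,\mathcal R^{-\ell-1}P_\ell(\cos\theta)+O(\mathcal R^{-\ell-3/2}),\qquad c\ne0 .$$
By equatorial symmetry, the leading term lies in δf for even ℓ and in $\delta\mathcal T$ for odd ℓ.

Since $M\ne0$, the variations δM and δJ in $\dot g$ can be chosen freely. Choose them to cancel the terms with ℓ = 0 and ℓ = 1.

Suppose a leading term with $\ell\ge2$ remains. The first-order equations for $\mathcal A$ and Γ show that the leading part of $k$ is then the corresponding flat-space multipole. Its Weyl scalar is a nonzero multiple of
$$m^im^j\,\partial_i\partial_j\big(\mathcal R^{-\ell-1}P_\ell\big)=\tfrac12\,\mathcal R^{-\ell-3}\sin^2\theta\,P_\ell''(\cos\theta)\ne0 .$$
This contradicts $\delta\Psi_0=0$. Hence $V$ decays faster than every power.

The Kelvin transform $\tilde V$ of $V$ thus vanishes to infinite order at the origin. By (B1), it satisfies
$$|\nabla^2\tilde V|\le\text{const}\cdot\big(|\nabla\tilde V|+|\tilde V|/|X|\big).$$
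Strong unique continuation [19], whose Carleman estimate applies to each component, gives $V=0$ near infinity. Then $\delta\mathcal A$ and δΓ are constant. They vanish by regularity on the axis and by decay, respectively.

The extension argument of Appendix A does not use Proposition 2. It shows that $h$, and therefore $k$, is holomorphic in σ near the contour. Hence $k=0$ for all $p>0$.

**7. The horizon.** We have shown that $h=\dot g+\mathcal L_{\xi-\xi_0}g_0$. So $\dot g$ is smooth on $\mathcal M$ across the horizon, away from the poles. This requires $\delta\kappa=\delta\Omega_H=0$. Now
$$\frac{\Omega_H}{\kappa}=\sinh\gamma,\qquad \frac1\kappa=2b\cosh\gamma\,(1+\cosh\gamma),$$
and $\cosh\gamma\ne0,-1$. Therefore $\delta\gamma=\delta b=0$ and $h=\mathcal L_\xi g_0$.

The harmonic gauge condition gives $\Box\xi=0$ away from the poles. In four dimensions, a singularity of order 1/distance is removable for this elliptic equation. Step 3 then gives ξ = 0, so $h=0$. ∎

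## References

1. P. A. Cano and A. Ruipérez, arXiv:1901.01315; see Appendix D.
2. P. A. Cano, A. Deich and N. Yunes, Phys. Rev. D **109**, 024048 (2024), arXiv:2305.15341.
3. K. K.-H. Lam, A. K.-W. Chung and N. Yunes, arXiv:2509.07061 and arXiv:2510.05208.
4. K. K.-H. Lam, G. T. Horowitz and N. Yunes, arXiv:2608.05268.
5. P.-J. Hu, Y. Pang and R. J. Saskowski, arXiv:2612.06924.
6. J. Hu, D. Li and N. Yunes, arXiv:2610.02004; D. Li, J. Hu and N. Yunes, arXiv:2610.37515.
7. P. A. Cano *et al.*, arXiv:2409.04517; see also J. Hu, K. Yagi and N. Yunes, arXiv:2607.27043.
8. O. Costin and G. V. Dunne, arXiv:2009.01962.
9. G. Pappas and T. P. Sotiriou, arXiv:1412.3494. For multipoles in higher-derivative theories, see P. A. Cano, B. Ganchev, D. R. Mayerson and A. Ruipérez, arXiv:2208.01044.
10. J. M. Bardeen, W. H. Press and S. A. Teukolsky, Astrophys. J. **178**, 347 (1972).
11. V. Cardoso, A. S. Miranda, E. Berti, H. Witek and V. T. Zanchin, Phys. Rev. D **79**, 064016 (2009).
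12. T. Regge and J. A. Wheeler, Phys. Rev. **108**, 1063 (1957); C. V. Vishveshwara, Phys. Rev. D **1**, 2870 (1970).
13. P. R. Garabedian, *Partial Differential Equations* (Wiley, 1964).
14. C. B. Morrey and L. Nirenberg, Commun. Pure Appl. Math. **10**, 271 (1957).
15. R. M. Wald, J. Math. Phys. **14**, 1453 (1973).
16. L. Andersson and B. Araneda, arXiv:2601.17206.
17. R. B. Lockhart and R. C. McOwen, Ann. Scuola Norm. Sup. Pisa **12**, 409 (1985); R. Bartnik, Commun. Pure Appl. Math. **39**, 661 (1986).
18. S. A. Teukolsky, Astrophys. J. **185**, 635 (1973); R. M. Wald, Phys. Rev. Lett. **41**, 203 (1978).
19. L. Hörmander, *The Analysis of Linear Partial Differential Operators III* (Springer, 1985), Theorem 17.2.6.
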